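\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hfh}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\sfh}{SFH}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\inte}{Int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\title[Floer homology and the volume of fibred knots]{Knot Floer homology, branched covers and the volume of fibred knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, to within a factor of about two, how many cyclic branched covers are needed for knot Floer homology to bound the volume of a hyperbolic fibred knot of genus $g$. The covers of degree at most $g$ suffice. Those of degree at most $(g-3)/2$ do not, even for strongly quasipositive knots in $S^3$. The same holds for the Heegaard Floer homology of closed surface bundles. In particular, the strong irreducibility hypothesis cannot be removed from either of the volume bounds of Aougab, Futer and Taylor.
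\end{abstract}
\maketitle

\section{Introduction}
Let $K \subset S^3$ be a knot, let $\Sigma_n(K)$ be its $n$-fold cyclic branched cover, and let $\widetilde K \subset \Sigma_n(K)$ be the preimage of $K$. We write
$$r_n(K) := \dim_{\FF_2} \hfk(\Sigma_n(K), \widetilde K),$$
so that $r_1(K)$ is the dimension of the knot Floer homology of $K$. This paper concerns the extent to which these numbers control the volume of $S^3 - K$ when $K$ is hyperbolic and fibred.

Lin and Lipnowski \cite{LL} asked how the Floer homology of a hyperbolic three-manifold is related to its geometric invariants, such as the volume. For fibred knots of genus $g$, there are two kinds of positive answer.
\begin{itemize}
\item Aougab, Futer and Taylor \cite[Corollary 1.8]{AFT} bound the volume by a linear function of $\log r_1(K)$, with constants depending on $g$. They assume that the monodromy is \emph{strongly irreducible}, meaning that every essential curve in the fibre intersects its image essentially.
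\item Baldwin, Hanselman and Sivek \cite[Theorem 1.7]{BHS}, building on \cite{BS}, make no assumption on the monodromy but use infinitely many covers. If $r_n(K) \le M^n$ for infinitely many primes $n$, then the volume is at most $3\pi(2g-1)\log M$.
\end{itemize}
These results leave open whether $r_1$, or any fixed number of the $r_n$, bounds the volume without an assumption on the monodromy. Our main theorem says that it does not.

\begin{thm}\label{main}
Let $N \ge 1$ and $g \ge 2N+3$. There is a sequence $(K_i)$ of hyperbolic, fibred, strongly quasipositive knots of genus $g$ in $S^3$ such that $\vol(S^3 - K_i) \to \infty$, while each of $r_1(K_i), \dots, r_N(K_i)$ is independent of $i$.
\end{thm}

The genus has to grow with $N$, by the following consequence of the fixed point formula in \cite{AFT}.

\begin{thm}\label{upper}
For each $g$ there is a constant $C_g$ such that every hyperbolic fibred knot $K \subset S^3$ of genus $g$ satisfies
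$$\vol(S^3 - K) \le C_g \Big(1 + \log \max_{n \le g} r_n(K)\Big).$$
\end{thm}

Let $N(g)$ be the least $N$ such that some function of $r_1, \dots, r_N$ bounds the volume of all hyperbolic fibred knots of genus $g$. The two theorems give
$$\left\lfloor \frac{g-1}{2} \right\rfloor \le N(g) \le g.$$
We do not determine $N(g)$ exactly. Both theorems have analogues for closed surface bundles, which we state as Theorem \ref{closed}. All of our statements concern total dimensions; we make no claim about gradings.

\subsection{Motivation}
Infinite families of knots with the same homological invariants are usually obtained by twisting. Hedden and Watson \cite{HW} and Wang \cite{Wang} showed that twisting the band in a band sum preserves knot Floer homology. Watson \cite{Watson}, following Kanenobu \cite{Kanenobu}, preserved Khovanov homology by adding opposite twists in two places. Such a family consists of Dehn fillings of a single link complement, so its volumes are bounded. In another direction, Aougab, Futer and Taylor point out after \cite[Proposition 1.2]{AFT} that fixed-point-free monodromies can have unbounded translation length in the pants graph, and so unbounded volume. This controls only the next-to-top Alexander grading of knot Floer homology.

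We too add opposite twists in two places, but we arrange that this can be done along \emph{every} non-separating curve in a one-holed torus $W$ in the fibre. The twists then generate a non-abelian group, and long words in this group give large volume.

What makes this possible is that compressing $W$ along any such curve leaves a disc. If the monodromy moves $W$ off itself, then surgery on the curve also produces discs in place of the translates of $W$. We put an obstacle between the two twisting sites which vanishes as soon as any one of these discs appears. The obstacle is a Brunnian mapping class, in the spirit of \cite{Whittlesey}. The surgery exact triangle then shows that a twist can be moved across the obstacle without changing the dimension of Floer homology.

Two further ideas are borrowed. We stay in $S^3$ by varying the arc along which a Hopf band is plumbed, as Misev \cite{Misev} did to produce fibred knots with equal Seifert forms. We obtain large volume by drilling out many curves which lie in fibres, as Baker \cite{Baker} did for Berge knots.

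\subsection{Organisation}
Section \ref{floer} collects the properties of surgery maps that we use, and derives a criterion for two surgeries to have Floer homology of the same dimension. In Section \ref{monodromies} we apply the criterion to mapping tori and construct our knots. Section \ref{geometry} shows that the relevant link complements are hyperbolic. The theorems are proved in Section \ref{proofs}.

\section{Floer-theoretic background}\label{floer}

All Floer homology is taken over $\FF_2$. We use sutured Floer homology \cite{Juhasz:sutured} in order to treat knots and closed manifolds together. If $M$ is the exterior of a knot $K \subset Y$, with two meridional sutures, then $\sfh(M) \cong \hfk(Y,K)$. If $M$ is the complement of a ball in $Y$, with one suture, then $\sfh(M) \cong \hfh(Y)$. From now on $M$ is of one of these two kinds.

\subsection{Surgery maps}
For a framed link $e$ in the interior of $M$, let $M(e)$ be the result of surgery on $e$. If $e$ is a knot, let $M^+(e)$ be the result of surgery with the framing increased by one. We call a framed knot \emph{trivial} if it bounds an embedded disc which induces its framing.

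Attaching a two-handle along $e$ gives a map
$$F_e: \sfh(M) \rightarrow \sfh(M(e)),$$
defined by counting holomorphic triangles and summing over all $\mathrm{Spin}^c$ structures. We need three of its standard properties. For closed manifolds they are due to Ozsv\'ath and Szab\'o \cite{OS:BDC, OS:four}. For sutured manifolds, see \cite[Section 4]{GW} for the first, and \cite{Juhasz:sutured, Juhasz:cob} for the others.

\begin{enumerate}[label=(F-\arabic*)]
\item\label{tri} The map $F_e$ belongs to an exact triangle whose third term is $\sfh(M^+(e))$.
\item\label{comm} For a framed link $e_- \cup e_+$, the two maps $\sfh(M) \to \sfh(M(e_- \cup e_+))$ obtained by attaching the handles in the two possible orders agree.
\item\label{triv} If $e$ is trivial, then $\dim \sfh(M(e)) = 2 \dim \sfh(M)$ and $F_e$ is injective.
\end{enumerate}
In \ref{triv}, the dimension doubles because $M(e) = M \# (S^1 \times S^2)$. The map is injective because a three-handle cancels the two-handle, and so provides a left inverse.

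\subsection{Mutually trivial pairs}

\begin{defn}
A framed link $e_- \cup e_+ \subset M$ is \emph{mutually trivial} if $e_+$ is trivial in $M(e_-)$ and $e_-$ is trivial in $M(e_+)$.
\end{defn}

A framed knot and its push-off form a mutually trivial link. The next result says that, for the purpose of counting dimensions, any mutually trivial link behaves like this one.

\begin{prop}\label{mutual}
If $e_- \cup e_+$ is mutually trivial, then
$$\dim \sfh(M^+(e_-)) = \dim \sfh(M^+(e_+)).$$
\end{prop}
\begin{proof}
By \ref{tri},
$$\dim \sfh(M^+(e_\pm)) = \dim \sfh(M) + \dim \sfh(M(e_\pm)) - 2 \rk F_{e_\pm}.$$
By \ref{triv}, the middle term equals $\frac12 \dim \sfh(M(e_- \cup e_+))$ for either sign. By \ref{triv} again, both maps $\sfh(M(e_\pm)) \to \sfh(M(e_- \cup e_+))$ are injective. Hence $F_{e_-}$ and $F_{e_+}$ each have the same rank as the composite in \ref{comm}.
\end{proof}

\section{Monodromies}\label{monodromies}

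\begin{convention}
Throughout, $S$ is a compact, connected, oriented surface of negative Euler characteristic, which is either closed or has connected boundary. Diffeomorphisms preserve orientation and fix the boundary pointwise. A \emph{curve} is an essential, non-peripheral simple closed curve, and $\iota(x,y)$ is the geometric intersection number.

The mapping torus of $\varphi$ is $M_\varphi = S \times [0,1]/(z,1) \sim (\varphi(z),0)$. If $S$ is closed, we set $R(\varphi) := \dim \hfh(M_\varphi)$. Otherwise, $R(\varphi)$ is the dimension of the knot Floer homology of the binding of the open book $(S,\varphi)$. In both cases $R(\varphi)$ depends only on the conjugacy class of the mapping class of $\varphi$. If $K \subset S^3$ has monodromy $\varphi$, then $r_n(K) = R(\varphi^n)$.

A curve $x$ in a fibre is always framed by that fibre. Surgery on it with coefficient $1/k$ has the effect of cutting along the fibre and regluing by $t_x^k$, where $t_x$ is the left-handed Dehn twist. We write $T_x = t_x^{-1}$ for the right-handed twist.
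\end{convention}

\subsection{Moving a twist}
If $W \subset \inte(S)$ is a one-holed torus, let $S/W$ be the surface obtained by replacing $W$ with a disc.

\begin{defn}
A diffeomorphism $\beta$ of $S$ is \emph{$W$-trivial} if it is the identity on $W$, and the induced diffeomorphism of $S/W$ is isotopic to the identity.
\end{defn}

The $W$-trivial diffeomorphisms form a normal subgroup of the group of diffeomorphisms which are the identity on $W$.

\begin{prop}\label{move}
Let $W_-, W, W_+ \subset \inte(S)$ be disjoint one-holed tori, and let $\rho$ be a diffeomorphism with $\rho(W_-) = W$ and $\rho(W) = W_+$. Suppose that $\beta$ is both $W_-$-trivial and $W_+$-trivial. Then, for every non-separating curve $x \subset \inte(W)$,
$$R(\rho\, t_x \beta t_x^{-1}) = R(\rho \beta).$$
\end{prop}
\begin{proof}
Choose $t = t_x$ to be supported in $W$, and put $h = \beta t^{-1}$. Then $h$ is the identity on $W_\pm$. We build $M = M_{\rho h}$ from a lower piece $S \times [-2,0]$ and an upper piece $S \times [0,2]$. The point $(z,0)$ of the lower piece is glued to the point $(h(z),0)$ of the upper piece, and $(z,2)$ is glued to $(\rho(z),-2)$. When $S$ is closed we also remove a small ball, which all the isotopies below can be taken to miss.

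Let $e_\pm = x \times \{\pm 1\}$. Then $M^+(e_-)$ is the mapping torus of $\rho h t = \rho\beta$, and $M^+(e_+)$ is that of $\rho t h = \rho t \beta t^{-1}$. By Proposition \ref{mutual}, it is enough to show that $e_- \cup e_+$ is mutually trivial.

Let $x' = \rho^{-1}(x) \subset W_-$. Slide $e_-$ downwards, once around $M$. It passes through the gluing $\rho$ to become $x' \times \{2\}$, and continues through the gluing $h$ to $x' \times \{-1\}$. This isotopy misses $e_+$, because $W_-$ is disjoint from $W$. We perform the surgery on $e_-$ in this new position.

Remove an annular neighbourhood of $x'$ from $S \times \{-1\}$, and cap off the two new boundary circles with meridian discs of the surgery torus. The result is an embedded surface $\widehat S \subset M(e_-)$. As $x'$ is non-separating in $W_-$, the part of $\widehat S$ which comes from $W_-$ is a disc. Thus $\widehat S$ is a copy of $S/W_-$.

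We now isotope $e_+$ in $M(e_-)$, in three steps.
\begin{enumerate}
\item Slide it down to height $-1$. It arrives at the curve $h^{-1}(x) = t\beta^{-1}(x)$, which is disjoint from $W_-$ and so lies in $\widehat S$.
\item Isotope it within $\widehat S$ to $t(x) = x$. This is possible because $\beta$ is $W_-$-trivial.
\item Slide $x \times \{-1\}$ downwards around $M$, until it becomes a copy of $x'$ just above the surgery torus.
\end{enumerate}
Each step preserves the surface framing. The final curve is parallel to the surgery slope, and is framed by the parallelism. It is therefore trivial in $M(e_-)$.

For the other condition we reverse the vertical direction. Slide $e_+$ upwards around $M$ to $\rho(x) \times \{1\} \subset W_+ \times \{1\}$; this misses $e_-$. Surgery there turns $S \times \{1\}$ into a copy of $S/W_+$. Sliding $e_-$ up to height $1$ gives the curve $h(x) = \beta(x)$, which is isotopic to $x$ in $S/W_+$. Sliding $x \times \{1\}$ upwards around $M$ then makes it parallel to the surgery slope. So $e_-$ is trivial in $M(e_+)$.
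\end{proof}

To handle powers of the monodromy, we use more tori.

\begin{prop}\label{powers}
Let $W_{-N}, \dots, W_N \subset \inte(S)$ be disjoint one-holed tori, and let $\sigma$ be a diffeomorphism with $\sigma(W_j) = W_{j+1}$ for $-N \le j < N$. Suppose that $\beta$ is $W_j$-trivial whenever $0 < |j| \le N$. Let $\psi$ be any product of Dehn twists, of either sign, about non-separating curves in $W_0$. Then
$$R\big((\sigma \psi \beta \psi^{-1})^n\big) = R\big((\sigma\beta)^n\big) \quad \text{for } 1 \le n \le N.$$
\end{prop}
\begin{proof}
Let $\mathcal B$ be the group of diffeomorphisms which are $W_j$-trivial whenever $0 < |j| \le N$. It is normalised by the diffeomorphisms supported in $W_0$. Let $\beta_1, \dots, \beta_n \in \mathcal B$, and let $x \subset W_0$ be non-separating. We claim that
$$R(\sigma\beta_n \cdots \sigma\beta_2\,\sigma\beta_1)$$
is unchanged when any one $\beta_k$ is replaced by $t_x \beta_k t_x^{-1}$. The same then holds for conjugation by $t_x^{-1}$, and the proposition follows by changing the $n$ factors one twist at a time.

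After a cyclic permutation of the factors, we may assume that $k = 1$. Put $\rho = \sigma\beta_n \cdots \sigma\beta_2\,\sigma$. Every $\beta_l$ is the identity on $W_j$ for $0 < |j| \le N$, so $\rho(W_{-n}) = W_0$ and $\rho(W_0) = W_n$. The claim is now Proposition \ref{move}, with $W_\pm = W_{\pm n}$.
\end{proof}

\subsection{Brunnian pseudo-Anosov maps}
The following is a standard commutator argument; compare \cite{Whittlesey}.

\begin{lem}\label{brunnian}
Let $Z$ be a compact, connected, oriented surface of genus at least two, and let $b_1, \dots, b_k$ be some of its boundary components. There is a diffeomorphism $\theta$ of $Z$ whose mapping class on $\inte(Z)$ is pseudo-Anosov, and which becomes isotopic to the identity, relative to the boundary, when any one $b_j$ is capped off with a disc.
\end{lem}
\begin{proof}
We use two facts about pseudo-Anosov classes \cite{Ivanov}. Firstly, a conjugate $u\theta u^{-1}$ is independent of $\theta$ unless $u$ lies in a certain virtually cyclic subgroup. Secondly, a product of sufficiently high powers of two independent pseudo-Anosov classes is pseudo-Anosov.

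Let $A_j$ be the kernel of the homomorphism of mapping class groups given by capping off $b_j$. Suppose inductively that $\theta \in A_1 \cap \dots \cap A_{j-1}$ is pseudo-Anosov; for $j = 1$, take any pseudo-Anosov class. The image of $A_j$ in the mapping class group of $\inte(Z)$ contains a point-pushing subgroup, so it is not virtually cyclic. We may therefore choose $u \in A_j$ with $u\theta u^{-1}$ independent of $\theta$. For large $l$, the commutator $\theta^l u \theta^{-l} u^{-1}$ is pseudo-Anosov. It lies in $A_1 \cap \dots \cap A_j$, since these subgroups are normal.
\end{proof}

\subsection{The knots}\label{knots}
Fix $N \ge 1$ and $g \ge 2N+3$, and put $p = g-1$. We start from the $(p,1)$-cable of the right-handed trefoil. This knot is fibred. Its fibre consists of a planar surface together with $p$ parallel copies $W_j$ of the fibre of the trefoil, indexed by $j \in \ZZ/p$, and its monodromy carries $W_j$ to $W_{j+1}$. As a positive cable of the trefoil, it supports the tight contact structure on $S^3$. For these facts, see \cite{BEV}. Since $p \ge 2N+2$, the tori $W_{-N}, \dots, W_N, W_{N+1}$ are distinct.

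Plumb on a positive Hopf band along a boundary-parallel arc which misses the $W_j$. This gives an open book $(F, \sigma_0)$ for $S^3$, in which $F$ has two boundary components and $\sigma_0(W_j) = W_{j+1}$ for all $j$. The co-core $\alpha_0$ of the new band joins the two boundary components.

Let $S$ be the result of attaching another band to $F$ at the ends of $\alpha_0$. It has genus $g$ and connected boundary. Let $c_0 \subset S$ be the union of $\alpha_0$ with the core of this band; it misses all the $W_j$. We extend diffeomorphisms of $F$ to $S$ by the identity.

\begin{defn}
A curve $y$ is \emph{exposed} if $\iota(y, \partial W_0) = 0$ and, whenever $0 < |j| \le N$, the curve $y$ can be isotoped off $W_j$ and is not isotopic to $\partial W_j$.
\end{defn}

The non-separating curves in $W_0$ and in $W_{N+1}$ are exposed, and so is $\partial W_0$.

\begin{lem}\label{fill}
There is a diffeomorphism $\theta$ of $S$, supported in $F$ and $W_j$-trivial whenever $0 < |j| \le N$, such that $c := \theta(c_0)$ satisfies $\iota(c,y) > 0$ for every exposed curve $y$.
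\end{lem}
\begin{proof}
Let $Z = F - \bigcup_{0 < |j| \le N} \inte(W_j)$. Apply Lemma \ref{brunnian} to $Z$ and its $2N$ boundary components $\partial W_j$, and extend the resulting map by the identity. All of its powers are $W_j$-trivial for these $j$. A pseudo-Anosov class has unbounded orbits in the curve graph \cite{MM1}, and hence in the arc and curve graph. So there is a power $\theta$ for which $\theta(\alpha_0)$ has distance at least three from $\partial W_0$ in the arc and curve graph of $Z$.

Shrink $F$ slightly into $\inte(S)$, so that its complement is a pair of pants. The curve $c$ crosses each component of $\partial F$ exactly once, and meets $Z$ in the arc $\theta(\alpha_0)$. Suppose that $y$ is exposed and $\iota(c,y) = 0$, and pass to geodesic representatives. The curve $y$ is not a component of $\partial F$, since these meet $c$. Nor is it contained in any $W_j$ with $0 < |j| \le N$. Therefore $y \cap Z$ contains an essential arc or a non-peripheral curve of $Z$. This is disjoint from $\theta(\alpha_0)$, and disjoint from or equal to $\partial W_0$. Those two vertices are then at distance at most two, which is a contradiction.
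\end{proof}

We fix $\theta$ and $c$ from now on. Choose curves $a, b \subset W_0$ which meet in one point. For a word $\psi$ in $t_a^{\pm1}$ and $t_b^{\pm1}$, define
$$\varphi_\psi := \sigma_0\, T_{\psi(c)} = \sigma_0\, \psi\, T_c\, \psi^{-1},$$
and let $K_\psi$ be the binding of the open book $(S, \varphi_\psi)$.

\begin{prop}\label{sameranks}
Each $K_\psi$ is a fibred, strongly quasipositive knot of genus $g$ in $S^3$. For $1 \le n \le N$, the number $r_n(K_\psi) = R(\varphi_\psi^n)$ does not depend on $\psi$.
\end{prop}
\begin{proof}
The curve $\psi(c)$ is the union of the arc $\psi\theta(\alpha_0) \subset F$ with the core of the last band. So $(S, \varphi_\psi)$ is a positive stabilisation of $(F, \sigma_0)$. It is therefore an open book for $S^3$ which supports the tight contact structure, and its binding is strongly quasipositive by \cite{Hedden}.

Now put $\sigma = \sigma_0 T_{c_0}$ and $\beta = T_{c_0}^{-1} \theta\, T_{c_0} \theta^{-1} = T_{c_0}^{-1} T_c$. The twist $T_{c_0}$ is the identity on every $W_j$. Hence $\sigma(W_j) = W_{j+1}$, the commutator $\beta$ is $W_j$-trivial whenever $0 < |j| \le N$, and $T_{c_0}$ commutes with $\psi$. The last of these gives $\varphi_\psi = \sigma\psi\beta\psi^{-1}$, and Proposition \ref{powers} applies.
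\end{proof}

\section{Level links and hyperbolic geometry}\label{geometry}

\subsection{A criterion for hyperbolicity}
A \emph{level link} in a mapping torus $M_f$ is a link whose components are curves lying in distinct fibres. Its preimage in the infinite cyclic cover $S \times \RR$, listed by height, is a sequence $(y_i)_{i \in \ZZ}$ of curves in $S$. Criteria like the next one are familiar (compare \cite{Baker}); we prove the version that we need.

\begin{prop}\label{criterion}
Let $L \subset M_f$ be a level link with at least four components. Suppose that:
\begin{enumerate}[label=(L-\arabic*)]
\item\label{Lfill} for every curve $y \subset S$, there is an $i$ with $\iota(y,y_i) > 0$; and
\item\label{Lpar} if $i < j$ and $y_i$ is isotopic to $y_j$, then $\iota(y_i,y_k) > 0$ for some $k$ with $i < k < j$.
\end{enumerate}
Then the interior of the exterior $X$ of $L$ has a complete hyperbolic metric of finite volume.
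\end{prop}
\begin{proof}
The manifold $M_f$ is irreducible, and no component of $L$ lies in a ball, so $X$ is irreducible. It has at least four boundary tori. Its boundary is therefore incompressible, and it cannot be both Seifert fibred and atoroidal. By Thurston's hyperbolisation theorem \cite{Thurston}, it suffices to show that any incompressible torus $Q \subset X$ is boundary-parallel.

Choose a fibre between each pair of consecutive components of $L$. These fibres are incompressible, and they cut $M_f$ into \emph{slabs} $S \times I$, each containing one component of $L$. Isotope $Q$ in $X$ so as to meet the chosen fibres in as few circles as possible. Each circle is then essential both in $Q$ and in its fibre.

Suppose first that there are no circles, so that $Q$ lies in a slab. Let $y$ be the component of $L$ in this slab, and let $A \subset S$ be an annular neighbourhood of $y$. The annuli $\partial A \times I$ cut the exterior of $y$ in the slab into a copy of $T^2 \times I$ and one or two products $P \times I$ with $\chi(P) < 0$. An incompressible annulus in $P \times I$ with boundary in $\partial P \times I$ is parallel into $\partial P \times I$, so $Q$ can be isotoped off $\partial A \times I$. It cannot lie in a handlebody $P \times I$. Hence it lies in $T^2 \times I$, and is boundary-parallel.

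Now suppose that there are circles. They cut $Q$ into annuli, each of which is $\pi_1$-injective in its slab. By \cite[Section 3]{Waldhausen}, such an annulus is of one of two types.
\begin{itemize}
\item A \emph{spanning} annulus is isotopic in the slab to $z \times I$, for an essential circle $z \subset S$. The component $y$ of $L$ in the slab misses it, so $\iota(y,z) = 0$.
\item A \emph{turning} annulus is parallel, across a solid torus, to a neighbourhood of an essential circle $z$ in the top or bottom of the slab. This solid torus must contain $y$, or else an innermost such annulus could be pushed out of the slab to reduce the number of circles. So $y$ is homotopic to a power of $z$, and hence isotopic to $z$.
\end{itemize}
Let $\widetilde Q$ be a component of the preimage of $Q$ in $S \times \RR$. Its circles are all homotopic, so they determine a single isotopy class $z$ in $S$.

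If $z$ is peripheral, then there are no turning annuli. Each spanning annulus cuts off a collar of $\partial S \times I$, which cannot contain a component of $L$. So $Q$ is parallel to $\partial M_f$ in $X$.

It remains to rule out the case where $z$ is not peripheral. If $\widetilde Q$ is non-compact, then it has a spanning annulus in every slab of $S \times \RR$, contradicting \ref{Lfill}. If $\widetilde Q$ is compact, let $i < j$ index the lowest and highest slabs which it meets. These contain turning annuli, so $y_i$ and $y_j$ are both isotopic to $z$. Every slab between them contains a spanning annulus, so $\iota(y_k,z) = 0$ for $i < k < j$. This contradicts \ref{Lpar}.
\end{proof}

\subsection{Drilling out the twists}
We return to the notation of Section \ref{knots}, and put $T = T_c$ and $f = \sigma_0 T$. We shall use the following case of \cite[Proposition 3.4]{FM}:
\begin{equation}\label{twist}
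\iota(T(y),x) = \iota(c,y)\,\iota(c,x) \quad \text{whenever } \iota(y,x) = 0.
\end{equation}
Note that $\iota(c,a)$ and $\iota(c,b)$ are positive, by Lemma \ref{fill}.

Fix $m \ge 2$, and let $x_1, \dots, x_m$ be the alternating sequence $a, b, a, \dots$. Build $M_f$ from two pieces, glued by $T$ and by $\sigma_0$. We define a level link $L_m \subset M_f$ with $2m$ components by listing what one meets on travelling upwards once around $M_f$:
$$x_1, \dots, x_m, \quad \text{the gluing } T, \quad x_m, \dots, x_1, \quad \text{the gluing } \sigma_0.$$
Perform $-1/k$ surgery on the first $m$ components and $1/k$ surgery on the last $m$. The result is the mapping torus of $\varphi_\psi$, for the word
$$\psi = \psi(m,k) := t_{x_1}^k \cdots t_{x_m}^k.$$

\begin{prop}\label{hyperbolic}
The complement of $L_m$ in $M_f$ is hyperbolic.
\end{prop}
\begin{proof}
The sequence $(y_i)$ is a concatenation of \emph{blocks} $\dots, A_0, B_0, A_1, B_1, \dots$, where
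$$A_l = f^{-l}(x_1, \dots, x_m) \quad \text{and} \quad B_l = f^{-l}T^{-1}(x_m, \dots, x_1).$$
We check the hypotheses of Proposition \ref{criterion}.

For \ref{Lfill}, suppose that $\iota(y,y_i) = 0$ for every $i$. Then, for every $l$, both $f^l(y)$ and $Tf^l(y)$ have zero intersection with $a$ and $b$. By \eqref{twist}, $\iota(c,f^l(y)) = 0$. Thus $T$ fixes each $f^l(y)$, and so $f^l(y) = \sigma_0^l(y)$ for all $l \in \ZZ$.

Each of these curves can be isotoped off $W_0$, which is a regular neighbourhood of $a \cup b$. Since $\sigma_0$ permutes the $W_j$ cyclically, $y$ can be isotoped off every $W_j$. But $\iota(c,y) = 0$, so $y$ is not exposed, and must be isotopic to some $\partial W_j$. Then one of the curves $\sigma_0^l(y)$ is the exposed curve $\partial W_0$, which meets $c$. This is a contradiction.

For \ref{Lpar}, it is enough to find, for each $i$, an index $k > i$ such that $\iota(y_i,y_k) > 0$ and none of $y_{i+1}, \dots, y_{k-1}$ is isotopic to $y_i$. If $y_i$ is not the last curve in its block, then $k = i+1$ will do. The same is true if $y_i$ is the last curve in some $A_l$, since $\iota(T(x_m),x_m) = \iota(c,x_m)^2 > 0$.

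By periodicity, we may now assume that $y_i$ is the last curve in $B_{-1}$, so that $y_i = \sigma_0(a) \subset W_1$. As $T$ is the identity on $W_1, \dots, W_N$, we have
$$f^l(y_i) = \sigma_0^{l+1}(a) \subset W_{l+1} \quad \text{for } 0 \le l \le N.$$
None of these curves is isotopic to $a$ or $b$, and those with $l < N$ are fixed by $T$. So $y_i$ is not isotopic to any curve in the blocks $A_0, B_0, \dots, B_{N-1}, A_N$. Finally, the curve $z = f^N(y_i) \subset W_{N+1}$ is exposed and disjoint from $x_m$, so \eqref{twist} gives
$$\iota(T(z),x_m) = \iota(c,z)\,\iota(c,x_m) > 0.$$
We may therefore take $y_k$ to be the first curve in $B_N$.
\end{proof}

\section{Statement and proof of theorems}\label{proofs}

\subsection{Unbounded volume}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{hyperbolic}, the complement of $L_m$ is hyperbolic, and it has at least $2m$ cusps. A hyperbolic three-manifold with $q$ cusps has volume at least $qv_3$, where $v_3 > 1$ is the volume of the regular ideal tetrahedron \cite{Adams}. By Thurston's hyperbolic Dehn surgery theorem \cite{Thurston}, the knot $K_{\psi(m,k)}$ is hyperbolic for all large $k$, and its volume tends to that of $M_f - L_m$ as $k \to \infty$. So for each $m \ge 2$ there is a $k(m)$ such that $K_{\psi(m,k(m))}$ is hyperbolic, with volume greater than $2m$.

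The curve $c$ was chosen independently of $m$ and $k$. These knots therefore have the remaining properties by Proposition \ref{sameranks}.
\end{proof}

\subsection{The upper bound}
We first recall some results on subsurface projections. In this subsection $f$ is any pseudo-Anosov map of a surface $S$ of genus $g$ which is closed or once-punctured. We write $\lambda^\pm$ for its invariant laminations, and $\ell(f)$ for its stable translation length in the arc and curve graph.

The letter $Y$ denotes a proper, connected, essential subsurface which is neither an annulus nor a pair of pants, and $d_Y$ is the distance between projections to $Y$. The number $D_Y := d_Y(\lambda^+,\lambda^-)$ is constant on each $\langle f \rangle$-orbit of subsurfaces. We say that $f$ \emph{overlaps} $Y$ if $Y$ and $f(Y)$ intersect essentially. The symbol $[s]_\kappa$ means $s$ if $s \ge \kappa$, and $0$ otherwise. Finally, $s \prec s'$ means that $s \le Cs' + C$ for a constant $C$ depending only on $S$ and on the chosen threshold $\kappa$.

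The fixed point formula \cite[Theorem 1.4]{AFT} implies that, for every $\kappa$ larger than a constant depending only on $S$,
\begin{equation}\label{aft}
\ell(f) + \sum_{\substack{\langle f \rangle\text{-orbits of } Y \\ \text{overlapped by } f}} [D_Y]_\kappa \;\prec\; \log\big(1 + \#\Fix(f)\big).
\end{equation}
The corresponding sum over all orbits bounds the volume. This is noted in \cite[Remark 1.9]{AFT}, and we include the argument.

\begin{lem}\label{volumesum}
For every $\kappa$ larger than a constant depending only on $S$,
$$\vol(M_f) \prec \ell(f) + \sum_{\langle f \rangle\text{-orbits of } Y} [D_Y]_\kappa.$$
\end{lem}
\begin{proof}
We may assume that the sum is finite. Let $P$ be a shortest pants decomposition at some point of the Teichm\"uller axis of $f$. Projections of a Teichm\"uller geodesic to a subsurface backtrack by a uniformly bounded amount \cite{Rafi}, and $f^j(P)$ converges to $\lambda^\pm$ as $j \to \pm\infty$. So there is a constant $B$, depending only on $S$, with the following two properties for each $Y$:
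\begin{itemize}
\item $d_Y(f^i(P),f^j(P)) \le D_Y + B$ for all $i$ and $j$; and
\item $d_Y(f^i(P),f^j(P)) \le B$ if $i$ and $j$ have the same sign and are large enough in absolute value, depending on $Y$ and $f$.
\end{itemize}
Take $\kappa \ge B$, and consider the terms $[d_Y(P,f^q(P))]_{\kappa+B}$ as $Y$ runs over one orbit. Each is at most $2[D_Y]_\kappa$ by the first property. By the second, at most $q + O(1)$ of them are non-zero as $q \to \infty$.

For large $\kappa$, the Masur--Minsky distance formula \cite[Theorem 6.12 and Section 8]{MM2} bounds the distance from $P$ to $f^q(P)$ in the pants graph by a linear function of
$$d_S(P,f^q(P)) + \sum_Y [d_Y(P,f^q(P))]_{\kappa+B}.$$
Divide by $q$ and let $q \to \infty$. This bounds the stable translation length of $f$ in the pants graph by a multiple of the right-hand side in the statement. By Brock's theorem \cite{Brock}, that translation length is comparable to $\vol(M_f)$, with constants depending only on $S$.
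\end{proof}

\begin{prop}\label{fixbound}
We have $\vol(M_f) \prec \log\big(1 + \max_{n \le g} \#\Fix(f^n)\big)$.
\end{prop}
\begin{proof}
The $g+1$ subsurfaces $Y, f(Y), \dots, f^g(Y)$ cannot be made pairwise disjoint. If $Y$ has positive genus, this is because $S$ has genus $g$. If $Y$ is planar, it is because $\chi(Y) \le -2$ while $\chi(S) \ge 1-2g$. Hence $Y$ is overlapped by $f^n$ for some $1 \le n \le g$.

The maps $f$ and $f^n$ have the same invariant laminations, and distinct $\langle f \rangle$-orbits contain distinct $\langle f^n \rangle$-orbits. So the right-hand side in Lemma \ref{volumesum} is at most the sum of the left-hand sides of \eqref{aft} for $f, f^2, \dots, f^g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $f$ be the pseudo-Anosov representative of the monodromy of $K$ on the once-punctured fibre. Then $f^n$ represents the monodromy of $\widetilde K \subset \Sigma_n(K)$. By the theorem of Ni \cite{Ni} and Ghiggini--Spano \cite{GS},
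$$\#\Fix(f^n) + 1 \le \dim \hfk(\Sigma_n(K), \widetilde K, g-1) \le r_n(K).$$
The result follows from Proposition \ref{fixbound}.
\end{proof}

\subsection{Closed surface bundles}
We end with the closed case. The first part, with $N = 1$, shows that strong irreducibility is also needed in \cite[Corollary 1.7]{AFT}.

\begin{thm}\label{closed}
Let $S$ be a closed surface of genus $g \ge 3$.
\begin{enumerate}
\item If $N \ge 1$ and $g \ge 2N+3$, then there are pseudo-Anosov maps $\varphi_i$ of $S$ such that $\vol(M_{\varphi_i}) \to \infty$, while $\dim \hfh(M_{\varphi_i^n})$ is independent of $i$ for each $1 \le n \le N$.
\item There is a constant $C_g$ such that every pseudo-Anosov map $f$ of $S$ satisfies
$$\vol(M_f) \le C_g \Big(1 + \log \max_{n \le g} \dim \hfh(M_{f^n})\Big).$$
\end{enumerate}
\end{thm}
\begin{proof}
For (1), cap off the surface of Section \ref{knots} with a disc, keeping $\sigma_0$, $c_0$, $a$, $b$ and the $W_j$. Apply Lemma \ref{brunnian} to $Z = S - \bigcup_{0 < |j| \le N} \inte(W_j)$ and all of its boundary components. Choose a power $\theta$ of the resulting map so that $c = \theta(c_0)$ has distance at least three from $\partial W_0$ in the curve graph of $Z$. An exposed curve is a vertex of this graph at distance at most one from $\partial W_0$, so it meets $c$.

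Define $\varphi_\psi = \sigma_0 T_{\psi(c)}$ as before. The second paragraph of the proof of Proposition \ref{sameranks} applies without change, and shows that $R(\varphi_\psi^n)$ is independent of $\psi$ for $n \le N$. The proof of Proposition \ref{hyperbolic} also applies, since the only properties of $c$ which it uses are that $c$ meets every exposed curve and misses $W_j$ for $0 < |j| \le N$. As in the proof of Theorem \ref{main}, the mapping torus of $\varphi_{\psi(m,k)}$ is then hyperbolic, with volume greater than $2m$, for all large $k$. In particular, its monodromy is pseudo-Anosov.

For (2), combine Proposition \ref{fixbound} with Liu's inequality $\#\Fix(f^n) \le 2 \rk_{\ZZ} \hfh(M_{f^n};\ZZ)$, which holds for $g \ge 3$; see \cite{Liu} and \cite[Section 1]{AFT}. The rank over $\ZZ$ is at most the dimension over $\FF_2$.
\end{proof}

\begin{thebibliography}{BEV12}

\bibitem[Ada88]{Adams}
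Colin~C. Adams.
\newblock Volumes of $N$-cusped hyperbolic 3-manifolds.
\newblock {\em J. London Math. Soc. (2)}, 38:555--565, 1988.

\bibitem[AFT25]{AFT}
Tarik Aougab, David Futer, and Samuel~J. Taylor.
\newblock On fixed points of pseudo-Anosov maps.
\newblock arXiv:2509.07818, 2025.

\bibitem[Bak08]{Baker}
Kenneth~L. Baker.
\newblock Surgery descriptions and volumes of Berge knots I: large volume Berge knots.
\newblock {\em J. Knot Theory Ramifications}, 17:1077--1097, 2008.

\bibitem[BEV12]{BEV}
Kenneth~L. Baker, John~B. Etnyre, and Jeremy Van Horn-Morris.
\newblock Cabling, contact structures and mapping class monoids.
\newblock {\em J. Differential Geom.}, 90:1--80, 2012.

\bibitem[BHS26]{BHS}
John~A. Baldwin, Jonathan Hanselman, and Steven Sivek.
\newblock Ribbon concordance and fibered predecessors, II: the general case.
\newblock arXiv:2602.21109, 2026.

\bibitem[Bro03]{Brock}
Jeffrey~F. Brock.
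\newblock Weil--Petersson translation distance and volumes of mapping tori.
\newblock {\em Comm. Anal. Geom.}, 11:987--999, 2003.

\bibitem[BS25]{BS}
John~A. Baldwin and Steven Sivek.
\newblock Ribbon concordance and fibered predecessors.
\newblock arXiv:2510.02214, 2025.

\bibitem[FM12]{FM}
Benson Farb and Dan Margalit.
\newblock {\em A primer on mapping class groups}.
\newblock Princeton University Press, 2012.

\bibitem[GS22]{GS}
Paolo Ghiggini and Gilberto Spano.
\newblock Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms.
\newblock arXiv:2201.12411, 2022.

\bibitem[GW10]{GW}
J.~Elisenda Grigsby and Stephan~M. Wehrli.
\newblock On the colored Jones polynomial, sutured Floer homology, and knot Floer homology.
\newblock {\em Adv. Math.}, 223:2114--2165, 2010.

\bibitem[Hed10]{Hedden}
Matthew Hedden.
\newblock Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant.
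\newblock {\em J. Knot Theory Ramifications}, 19:617--629, 2010.

\bibitem[HW18]{HW}
Matthew Hedden and Liam Watson.
\newblock On the geography and botany of knot Floer homology.
\newblock {\em Selecta Math.}, 24:997--1037, 2018.

\bibitem[Iva92]{Ivanov}
Nikolai~V. Ivanov.
\newblock {\em Subgroups of Teichm\"uller modular groups}.
\newblock American Mathematical Society, 1992.

\bibitem[Juh06]{Juhasz:sutured}
Andr\'as Juh\'asz.
\newblock Holomorphic discs and sutured manifolds.
\newblock {\em Algebr. Geom. Topol.}, 6:1429--1457, 2006.

\bibitem[Juh16]{Juhasz:cob}
Andr\'as Juh\'asz.
\newblock Cobordisms of sutured manifolds and the functoriality of link Floer homology.
\newblock {\em Adv. Math.}, 299:940--1038, 2016.

\bibitem[Kan86]{Kanenobu}
Taizo Kanenobu.
\newblock Infinitely many knots with the same polynomial invariant.
\newblock {\em Proc. Amer. Math. Soc.}, 97:158--162, 1986.

\bibitem[Liu]{Liu}
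Yi Liu.
\newblock Entropy versus volume via Heegaard diagrams.
\newblock Preprint.

\bibitem[LL22]{LL}
Francesco Lin and Michael Lipnowski.
\newblock The Seiberg--Witten equations and the length spectrum of hyperbolic three-manifolds.
\newblock {\em J. Amer. Math. Soc.}, 35:233--293, 2022.

\bibitem[Mis21]{Misev}
Filip Misev.
\newblock On families of fibred knots with equal Seifert forms.
\newblock {\em Comm. Anal. Geom.}, 29, 2021.

\bibitem[MM99]{MM1}
Howard~A. Masur and Yair~N. Minsky.
\newblock Geometry of the complex of curves I: hyperbolicity.
\newblock {\em Invent. Math.}, 138:103--149, 1999.

\bibitem[MM00]{MM2}
Howard~A. Masur and Yair~N. Minsky.
\newblock Geometry of the complex of curves II: hierarchical structure.
\newblock {\em Geom. Funct. Anal.}, 10:902--974, 2000.

\bibitem[Ni22]{Ni}
Yi Ni.
\newblock Knot Floer homology and fixed points.
\newblock arXiv:2201.10546, 2022.

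\bibitem[OS05]{OS:BDC}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
\newblock On the Heegaard Floer homology of branched double-covers.
\newblock {\em Adv. Math.}, 194:1--33, 2005.

\bibitem[OS06]{OS:four}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
\newblock Holomorphic triangles and invariants for smooth four-manifolds.
\newblock {\em Adv. Math.}, 202:326--400, 2006.

\bibitem[Raf14]{Rafi}
Kasra Rafi.
\newblock Hyperbolicity in Teichm\"uller space.
\newblock {\em Geom. Topol.}, 18:3025--3053, 2014.

\bibitem[Thu82]{Thurston}
William~P. Thurston.
\newblock Three-dimensional manifolds, Kleinian groups and hyperbolic geometry.
\newblock {\em Bull. Amer. Math. Soc.}, 6:357--381, 1982.

\bibitem[Wal68]{Waldhausen}
Friedhelm Waldhausen.
\newblock On irreducible 3-manifolds which are sufficiently large.
\newblock {\em Ann. of Math.}, 87:56--88, 1968.

\bibitem[Wan22]{Wang}
Joshua Wang.
\newblock The cosmetic crossing conjecture for split links.
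\newblock {\em Geom. Topol.}, 26:2941--3053, 2022.

\bibitem[Wat07]{Watson}
Liam Watson.
\newblock Knots with identical Khovanov homology.
\newblock {\em Algebr. Geom. Topol.}, 7:1389--1407, 2007.

\bibitem[Whi00]{Whittlesey}
Kim Whittlesey.
\newblock Normal all pseudo-Anosov subgroups of mapping class groups.
\newblock {\em Geom. Topol.}, 4:293--307, 2000.

\end{thebibliography}
\end{document}
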